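\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dR}{\dot{\mathbb R}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\cc}[1]{\llbracket 0,#1\rrbracket}
\newcommand{\co}[1]{\llbracket 0,#1\llbracket}

\begin{document}

\title[An elementary proof for a stochastic Stefan-type problem]
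{An elementary proof of well-posedness for a stochastic Stefan-type problem with Robin conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller proved that a two-phase stochastic moving boundary problem with Robin conditions and a Brownian interface has a unique maximal solution. His argument rests on stochastic maximal $L^p$-regularity, on interpolation theory and on the It\^o--Wentzell formula for distributions. We derive the same theorem from the spectral theorem, ordinary It\^o calculus and the contraction principle. The proof also shows that the singular terms which appear at the interface are the only possible ones.
\end{abstract}

\maketitle

In a Stefan-type problem two diffusing phases meet at a point whose motion depends on the state of the phases next to it. Stochastic versions on the line were solved by Kim, Zheng and Sowers~\cite{KZS} and by Keller-Ressel and M\"uller~\cite{KM}. They serve as models of limit order books, with the price as interface; see also \cite{CM,HK}. M\"uller~\cite{M} treated the case where the phases satisfy Robin conditions and the interface is itself driven by a Brownian motion. His main result is the existence of a unique maximal solution for $H^1$ initial data. It is stated in the frame centered at the interface \cite[Theorem 1.5]{M} and in the original frame \cite[Theorem 1.15]{M}. This note gives a short, self-contained proof of both statements.

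There are two difficulties. In the centered frame the noise contains the gradient of the solution, so it is not a lower order term. In the original frame the solution jumps across a curve of unbounded variation. In \cite{M} the first is overcome by the maximal regularity theory of van Neerven, Veraar and Weis \cite{NVW1,NVW2}, together with Grisvard's description of fractional domains, and the second by Krylov's It\^o--Wentzell formula~\cite{K11}. We know of no other proof in the literature. For the centered equation one could instead quote a variational existence theorem in the ``strong setting'' $H^2\subset H^1\subset L^2$: either that of Pardoux and Krylov--Rozovskii (see \cite{LR}) after a truncation, or that of Agresti and Veraar~\cite{AV}. The work then lies in Galerkin approximation, weak compactness and the It\^o formula for Gelfand triples, or in the theory of critical spaces, and the second difficulty remains. A weighted $L^p$-theory for Neumann problems with gradient noise was recently developed by Kim and Ryu~\cite{KR}.

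None of these results is used below. Three observations take their place.
\begin{itemize}
\item The spaces $L^2$, $H^1$ and the Robin subspace of $H^2$ are orthogonal sums of the \emph{same} spectral blocks, and the Laplacian is bounded on each block. The linear theory therefore consists in applying It\^o's formula on one block and adding up.
\item The Robin condition turns the boundary part of the energy of $\nabla u$ into a lower order term. A single contraction on the whole time axis then solves the truncated equation and gives uniqueness up to any stopping time.
\item The change of frame is It\^o's formula for one smooth real function. The singular interface terms are the integrals of two exact derivatives.
\end{itemize}
The state space, the operator and the parabolicity threshold are those of \cite{M}, and Lemma~\ref{lem:coef} reproves, in the form needed here, estimates from \cite[Section 3.1]{M}. The energy inequality is the usual one of the variational approach. Contraction arguments for gradient noise appear in \cite[Chapter 6]{DPZ}, and our spectral blocks play the role of the resolvents in Krylov's short proof of the variational It\^o formula~\cite{K13}. Pairing a solution with a randomly transported test vector goes back to Da Prato, Iannelli and Tubaro; see \cite[Section 3]{BNVW}. Our contribution is to combine these devices so that no general theory of SPDEs is needed.

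Section~\ref{sec:problem} states the problem and the results. The centered equation is solved in Section~\ref{sec:centered}, and the solution is carried to the original frame in Section~\ref{sec:trafo}. Section~\ref{sec:comment} comments on the interface terms.

\medskip
The filtered space $(\Omega,\F,(\F_t),\PP)$ satisfies the usual conditions. Stochastic intervals are written $\cc\tau$ and $\co\tau$, and integrals on them are defined by localization. We put $\dR=\R\setminus\{0\}$ and denote by $\nabla$ and $\Delta$ the weak derivatives taken separately on the two sides of the interface. The symbol $\|\cdot\|$ is the norm of $L^2(\R)$, $\scal\cdot\cdot$ is the pairing of distributions with test functions, and $\HS$ stands for Hilbert--Schmidt operators. The constant $K>0$ may vary between occurrences. Besides the basic properties of the stochastic integral in Hilbert spaces, we use two facts from stochastic calculus. The first is the Burkholder--Davis--Gundy inequality $\EE\sup_{t\le T}|M_t|\le K\,\EE[M]_T^{1/2}$ for real continuous local martingales starting at $0$. The second is It\^o's formula \cite[Section 4.4]{DPZ}: if $\mathrm dZ=f\dd t+g\dd\cW$ is an It\^o process in a separable Hilbert space, and the real function $\Psi$ and its first two derivatives are uniformly continuous on bounded sets, then $\mathrm d\Psi(Z)=\Psi'(Z)\dd Z+\frac12\operatorname{tr}(g^*\Psi''(Z)g)\dd t$.

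\section{The Moving Boundary Problem}\label{sec:problem}

Let $U=L^2(\R)$ and let $\cW=(W,B)$ be a cylindrical $(\F_t)$-Wiener process on $\cU=U\oplus\R$. Given a kernel $\zeta$, set $T_\zeta w(x)=\int\zeta(x,y)w(y)\dd y$ and $\xi_t=T_\zeta W_t$. For constants $\eta_\pm>0$ and $\kappa_\pm,\sigma_*\ge0$, the problem is to find $v=v(t,x)$ and $p=p(t)$ with
\begin{align}
\mathrm dv&=\big[\eta_\pm\Delta v+\mu_\pm(x-p,p,v,\nabla v)\big]\dd t+\sigma_\pm(x-p,p,v)\dd\xi_t(x),\qquad \pm(x-p)>0,\label{eq:v}\\
\mathrm dp&=\varrho\big(v(t,p+),v(t,p-)\big)\dd t+\sigma_*\dd B,\label{eq:p}\\
\nabla v(t,p\pm)&=\pm\kappa_\pm v(t,p\pm).\label{eq:bcv}
\end{align}
For $x\ne0$ we write $\eta(x)$, $\mu(x,\cdot)$ and $\sigma(x,\cdot)$ for the coefficient whose index is the sign of $x$. For $u\in H^1(\dR)$ and $p\in\R$ we abbreviate
\begin{align*}
\hat\varrho(u)&=\varrho(u(0+),u(0-)),& \hat\mu(u,p)&=\mu(\cdot,p,u,\nabla u),\\
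\hat\sigma(u,p)&=\sigma(\cdot,p,u),& S(u,p)w&=\hat\sigma(u,p)\,(T_\zeta w)(\cdot+p).
\end{align*}
The centered problem, for $u(t,x)=v(t,x+p(t))$, reads
\begin{equation}\label{eq:u}
\begin{split}
\mathrm du&=\big[\eta\Delta u+\hat\mu(u,p)\big]\dd t+S(u,p)\dd W+\nabla u\dd p+\tfrac12\sigma_*^2\Delta u\dd t,\\
\mathrm dp&=\hat\varrho(u)\dd t+\sigma_*\dd B,
\end{split}
\end{equation}
with the boundary conditions
\begin{equation}\label{eq:bcu}
\nabla u(0\pm)=\pm\kappa_\pm u(0\pm).
\end{equation}

\begin{ass}\label{ass}
(i) The function $\varrho:\R^2\to\R$ is locally Lipschitz.

(ii) The functions $\mu_\pm$ are measurable, and $\sigma_\pm(\cdot,p,\cdot)\in C^1(\R^2)$ for each $p$. For every $R$ there are $K_R>0$ and $a_R\in L^2(\R)$ such that, whenever $x\ne0$, $z,\tilde z\in\R$, $|p|,|\tilde p|,|y|,|\tilde y|\le R$ and $s\in\{\sigma,\partial_x\sigma\}$,
\begin{equation}\label{eq:growth}
\begin{gathered}
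|\mu(x,p,y,z)|\le K_R(a_R(x)+|y|+|z|),\\
|s(x,p,y)|\le K_R(a_R(x)+|y|),\qquad |\partial_y\sigma(x,p,y)|\le K_R,
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:lip}
\begin{aligned}
|\mu(x,p,y,z)-\mu(x,\tilde p,\tilde y,\tilde z)|&\le K_R(a_R(x)+|y|+|z|+|\tilde z|)(|p-\tilde p|+|y-\tilde y|)\\
&\qquad+K_R(|y-\tilde y|+|z-\tilde z|),\\
|s(x,p,y)-s(x,\tilde p,\tilde y)|&\le K_R(a_R(x)+|y|)|p-\tilde p|+K_R|y-\tilde y|,\\
|\partial_y\sigma(x,p,y)-\partial_y\sigma(x,\tilde p,\tilde y)|&\le K_R(|p-\tilde p|+|y-\tilde y|).
\end{aligned}
\end{equation}

(iii) For each $y$ one has $\zeta(\cdot,y)\in C^2(\R)$, and $\sup_x\|\partial_x^i\zeta(x,\cdot)\|<\infty$ for $i=0,1,2$.
\end{ass}

Assumptions 1.1--1.4 of \cite{M}, where the increments in $p$ and in $(y,z)$ are listed separately, imply Assumption~\ref{ass} by the triangle inequality.

A \emph{local strong solution} of the centered problem is a triple $(u,p,\tau)$, with $\tau$ a predictable stopping time and $(u,p)$ a predictable process in $L^2(\R)\oplus\R$, such that \eqref{eq:u} holds on $\co\tau$ as an integral equation in that space and \eqref{eq:bcu} holds $\mathrm dt\otimes\mathrm d\PP$-almost everywhere. We call it \emph{regular} if almost surely
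\[
u\in C([0,\tau);H^1(\dR))\cap L^2_{\rm loc}([0,\tau);H^2(\dR)).
\]

\begin{thm}[{\cite[Theorem 1.5]{M}}]\label{thm:u}
Under Assumption~\ref{ass}, for every $\F_0$-measurable initial value $(u_0,p_0)\in H^1(\dR)\times\R$ the centered problem has a regular local strong solution $(u,p,\tau)$ with $\tau>0$. It is unique and maximal: every regular local strong solution $(\tilde u,\tilde p,\varsigma)$ with the same initial value satisfies $\varsigma\le\tau$ almost surely and $(\tilde u,\tilde p)=(u,p)$ on $\co\varsigma$.
\end{thm}

\begin{rmk}
In \cite{M} the space $L^2_{\rm loc}([0,\tau);H^2)$ is written $L^2([0,\tau);H^2)$. Integrability has to be understood locally, since there can be nonzero stationary solutions. No moments of the initial value are required.
\end{rmk}

In the original frame the equation carries two terms concentrated at the interface. With $\delta_p$ the Dirac mass at $p$, they are
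\begin{align*}
L_1(v,p)&=-\big(v(p+)-v(p-)\big)\delta_p,\\
L_2(v,p)&=\big(v(p+)-v(p-)\big)\delta_p'-\big(\nabla v(p+)-\nabla v(p-)\big)\delta_p .
\end{align*}

\begin{defn}[{\cite[Definition 1.11]{M}}]\label{df}
Let $\tau>0$ be a predictable stopping time and $(v,p)$ a predictable process in $L^2(\R)\oplus\R$. The triple $(v,p,\tau)$ is a \emph{local solution} of \eqref{eq:v}--\eqref{eq:bcv} if the following holds on $\co\tau$. The function $v(t)$ lies in $H^1(\R\setminus\{p(t)\})$, and for almost all $(t,\omega)$ it lies in $H^2(\R\setminus\{p(t)\})$ and satisfies \eqref{eq:bcv}. Equation \eqref{eq:p} holds, and for every $\phi\in C_0^\infty(\R)$,
\begin{equation}\label{eq:weak}
\begin{split}
\mathrm d\scal v\phi&=\scal{\eta(\cdot-p)\Delta v+\mu(\cdot-p,p,v,\nabla v)}\phi\dd t+\scal{\sigma(\cdot-p,p,v)T_\zeta\dd W}\phi\\
&\qquad+\scal{L_1(v,p)}\phi\dd p+\tfrac12\sigma_*^2\scal{L_2(v,p)}\phi\dd t .
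\end{split}
\end{equation}
We call the solution \emph{regular} if, almost surely, $p$ is continuous, $v,\nabla v\in C([0,\tau);L^2(\R))$ and $\Delta v\in L^2_{\rm loc}([0,\tau);L^2(\R))$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.15]{M}}]\label{thm:v}
Let Assumption~\ref{ass} hold, and let $p_0$ and $v_0\in H^1(\R\setminus\{p_0\})$ be $\F_0$-measurable. Take the solution $(u,p,\tau)$ of Theorem~\ref{thm:u} starting from $(v_0(\cdot+p_0),p_0)$ and put $v(t)=u(t,\cdot-p(t))$. Then $(v,p,\tau)$ is a regular local solution of \eqref{eq:v}--\eqref{eq:bcv}. Every regular local solution $(\tilde v,\tilde p,\varsigma)$ starting from $(v_0,p_0)$ satisfies $\varsigma\le\tau$ almost surely and $(\tilde v,\tilde p)=(v,p)$ on $\co\varsigma$.
\end{thm}

\subsection{Global solutions}
The same estimates give the following supplement.

\begin{cor}\label{cor}
Suppose in addition that \eqref{eq:growth} holds with $K_R$ and $a_R$ independent of $R$. Then, almost surely on $\{\tau<\infty\}$,
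\[
\limsup_{t\uparrow\tau}\big(|u(t,0+)|+|u(t,0-)|\big)=\infty .
\]
If moreover $\varrho$ is bounded, then $\tau=\infty$ almost surely, and for every $T$,
\[
\EE\sup_{t\le T}\big(|p|^2+\|v\|^2+\|\nabla v\|^2\big)+\EE\int_0^T\|\Delta v\|^2\dd t\le K_T\,\EE\big(1+|p_0|^2+\|v_0\|^2+\|\nabla v_0\|^2\big).
\]
\end{cor}

This recovers \cite[Theorem 1.20]{M} and the identification of the explosion time in \cite[Theorem 1.19]{M}. The latter is worded with a limit instead of an upper limit. We do not claim that refinement, which is not part of Theorems~\ref{thm:u} and~\ref{thm:v}.

\section{The Centered Problem}\label{sec:centered}

Put $\alpha_\pm=\eta_\pm+\frac12\sigma_*^2$ and $\alpha=\eta+\frac12\sigma_*^2$. Since $\eta_\pm>0$,
\[
\theta:=\frac{\sigma_*^2}{2\min(\alpha_+,\alpha_-)}<1 .
\]
We work with pairs $X=(u,p)$ in the spaces
\[
E=L^2(\R)\oplus\R,\qquad H=H^1(\dR)\oplus\R,\qquad V=\{(u,p)\in H^2(\dR)\oplus\R:\ u\text{ satisfies \eqref{eq:bcu}}\}.
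\]
Because $\|u\|_\infty\le\|u\|_{H^1(\dR)}$, the scalar product
\[
\scal X{\tilde X}_H=\scal X{\tilde X}_E+\int\alpha\,\nabla u\,\nabla\tilde u\dd x+\sum_\pm\alpha_\pm\kappa_\pm\,u(0\pm)\tilde u(0\pm)
\]
defines a norm on $H$ equivalent to the usual one. Let $AX=X-(\alpha\Delta u,0)$ for $X\in V$. Integration by parts on the two half-lines gives
\begin{equation}\label{eq:form}
\scal{AX}{Y}_E=\scal XY_H,\qquad X\in V,\ Y\in H.
\end{equation}
Thus $A$ is symmetric and $A\ge1$. It also maps $V$ onto $E$. Indeed, for $f\in E$ the Riesz theorem provides $X=(u,p)\in H$ with $\scal X{\tilde X}_H=\scal f{\tilde X}_E$ for all $\tilde X\in H$. Taking $\tilde u\in C_0^\infty(\dR)$ shows that $u\in H^2(\dR)$ and $X-(\alpha\Delta u,0)=f$. Integrating by parts against $\tilde u$ with arbitrary values $\tilde u(0\pm)$ then gives \eqref{eq:bcu}. Hence $A$ is self-adjoint, and by the open mapping theorem $\|X\|_V:=\|AX\|_E$ is equivalent to the $H^2(\dR)\oplus\R$ norm on $V$.

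The centered problem is now the equation
\begin{equation}\label{eq:see}
\mathrm dX=\big(F(X)-AX\big)\dd t+G(X)\dd\cW,\qquad X(0)=X_0=(u_0,p_0),
\end{equation}
where
\[
F(X)=X+\big(\hat\mu(X)+\hat\varrho(u)\nabla u,\ \hat\varrho(u)\big),\qquad
G(X)(w,b)=(S(X)w,0)+b\,\sigma_*(\nabla u,1).
\]
A \emph{solution on $\cc\gamma$} of an equation of this form, for a stopping time $\gamma\le\infty$, will mean an adapted solution with paths in $C([0,\gamma\wedge T];H)\cap L^2(0,\gamma\wedge T;V)$ for all $T<\infty$.

\subsection{Proof of Theorem~\ref{thm:u}}

\begin{lem}\label{lem:coef}
\textup{(i)} The maps $F:H\to E$ and $S:H\to\HS(U;H^1(\dR))$ are Lipschitz on bounded sets.

\textup{(ii)} For $X=(u,p)\in V$ one has $\sigma_*^2\|(\nabla u,0)\|_H^2\le K\|X\|_H^2+2\theta\|X\|_V^2$.
\end{lem}

\begin{proof}
(i) Let $X$ range over a bounded subset of $H$. As the $H$-norm controls $|p|$, $\|u\|_\infty$, $\|u\|$ and $\|\nabla u\|$, Assumption~\ref{ass} applies with a fixed $R$. Taking norms in \eqref{eq:growth} and \eqref{eq:lip}, we see that the following are bounded Lipschitz functions of $X$:
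\[
\hat\mu(X),\ \hat\sigma(X),\ \partial_x\sigma(\cdot,p,u)\ \text{ in }L^2,\qquad
\partial_y\sigma(\cdot,p,u)\ \text{ in }L^\infty,\qquad \hat\varrho(u)\ \text{ in }\R .
\]
Bounded bilinear maps preserve this property, which settles $F$. By the chain rule
\[
\nabla\hat\sigma(X)=\partial_x\sigma(\cdot,p,u)+\partial_y\sigma(\cdot,p,u)\nabla u,
\]
the map $\hat\sigma$ is also bounded and Lipschitz into $H^1(\dR)$.

Let $\hat\zeta(x)=\zeta(x,\cdot)\in U$. Taylor's formula and Minkowski's integral inequality show that $\hat\zeta\in C_b^1(\R;U)$, with Lipschitz derivative. So $p\mapsto\hat\zeta(\cdot+p)$ is bounded and Lipschitz into $C_b^1(\R;U)$. For $h\in H^1(\dR)$, $\chi\in C^1_b(\R;U)$ and an orthonormal basis $(e_k)$ of $U$, Parseval's identity gives
\[
\sum_k\|h\,\scal{\chi}{e_k}_U\|_{H^1(\dR)}^2=\int\big(\|h\chi\|_U^2+\|\nabla(h\chi)\|_U^2\big)\dd x\le K\|h\|_{H^1(\dR)}^2\|\chi\|_{C^1_b}^2 .
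\]
Thus $(h,\chi)\mapsto h\scal\chi\cdot_U$ is a bounded bilinear map into $\HS(U;H^1(\dR))$. Its value at $(\hat\sigma(X),\hat\zeta(\cdot+p))$ is $S(X)$.

(ii) By the Robin conditions,
\[
\|(\nabla u,0)\|_H^2=\|\nabla u\|^2+\sum_\pm\alpha_\pm\kappa_\pm^3u(0\pm)^2+\int\alpha|\Delta u|^2\dd x\le K\|X\|_H^2+\int\alpha|\Delta u|^2\dd x .
\]
Now $\sigma_*^2\alpha\le2\theta\alpha^2$, and \eqref{eq:form} gives
\[
\|\alpha\Delta u\|^2=\|AX-X\|_E^2=\|X\|_V^2-2\|X\|_H^2+\|X\|_E^2\le\|X\|_V^2 .\qedhere
\]
\end{proof}

We measure pairs $(f,g)\in E\times\HS(\cU;H)$ and $V$-valued processes $Y$ by the norms
\begin{align*}
|(f,g)|^2&=(1-\theta)^{-1}\|f\|_E^2+\|g\|^2_{\HS(\cU;H)},\\
N_\lambda(Y)^2&=\EE\int_0^\infty e^{-\lambda t}\big(\lambda\|Y\|_H^2+(1+\theta)\|Y\|_V^2\big)\dd t,\qquad\lambda>0 .
\end{align*}

\begin{lem}\label{lem:lin}
Let $Y_0\in L^2(\Omega,\F_0;H)$, and let $(f,g)$ be predictable with $\EE\int_0^T|(f,g)|^2\dd t<\infty$ for all $T$. Then
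\begin{equation}\label{eq:lin}
\mathrm dY=(f-AY)\dd t+g\dd\cW,\qquad Y(0)=Y_0,
\end{equation}
has a solution $Y$ on $[0,\infty)$, and every solution on an interval $\cc\gamma$ agrees there with $Y$. For all $\lambda,T>0$,
\begin{align}
N_\lambda(Y)^2&\le\EE\|Y_0\|_H^2+\EE\int_0^\infty e^{-\lambda t}|(f,g)|^2\dd t,\label{eq:energy}\\
\EE\sup_{t\le T}\|Y\|_H^2&\le 2\,\EE\|Y_0\|_H^2+K\,\EE\int_0^T|(f,g)|^2\dd t .\label{eq:sup}
\end{align}
\end{lem}

\begin{proof}
For $j\ge1$ let $Q_j=\one_{[j,j+1)}(A)$ and $E_j=Q_jE\subset V$. On $E_j$ the operator $A$ is bounded and the norms of $E$, $H$ and $V$ are equivalent. Each of these three spaces is the orthogonal sum of the $E_j$, with orthogonal projections $Q_j$. For $E$ and $V$ this is the spectral theorem. For $H$ it holds because, by \eqref{eq:form},
\[
\scal{Z}{X-Q_jX}_H=\scal{AZ}{X-Q_jX}_E=0,\qquad Z\in E_j,\ X\in H,
\]
while $Q_iQ_j=0$ for $i\ne j$ and only $0$ is annihilated by all $Q_j$. In particular, for maps with values in $H$ or $V$, measurability in that space is the same as measurability in $E$.

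On $E_j$, equation \eqref{eq:lin} with data $Q_jY_0$, $Q_jf$, $Q_jg$ has the solution
\[
Y_j(t)=e^{-tA}\Big(Q_jY_0+\int_0^te^{sA}Q_jf\dd s+\int_0^te^{sA}Q_jg\dd\cW\Big),
\]
and $\EE\sup_{t\le T}\|Y_j\|_H^2<\infty$. Put $d_j=|(Q_jf,Q_jg)|^2$, so that $\sum_jd_j=|(f,g)|^2$. It\^o's formula, \eqref{eq:form} and Young's inequality give
\begin{equation}\label{eq:block}
\begin{split}
\mathrm d\|Y_j\|_H^2&=\big(2\scal{Q_jf}{AY_j}_E-2\|Y_j\|_V^2+\|Q_jg\|_{\HS(\cU;H)}^2\big)\dd t+\mathrm dM_j\\
&\le\big(d_j-(1+\theta)\|Y_j\|_V^2\big)\dd t+\mathrm dM_j,
\end{split}
\end{equation}
where $\mathrm dM_j=2\scal{Y_j}{Q_jg\dd\cW}_H$ and $M_j(0)=0$. With constants independent of $j$,
\[
\EE\sup_{t\le T}|M_j|\le K\,\EE\Big(\int_0^T\|Y_j\|_H^2\,d_j\dd t\Big)^{1/2}\le\frac12\,\EE\sup_{t\le T}\|Y_j\|_H^2+K\,\EE\int_0^Td_j\dd t<\infty .
\]
Inserting this into \eqref{eq:block} proves \eqref{eq:sup} for $Y_j$ and its data. The same bound shows that $\int e^{-\lambda t}\dd M_j$ has mean zero, so the product rule for $e^{-\lambda t}\|Y_j\|_H^2$ gives
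\[
\EE\int_0^Te^{-\lambda t}\big(\lambda\|Y_j\|_H^2+(1+\theta)\|Y_j\|_V^2\big)\dd t\le\EE\|Q_jY_0\|_H^2+\EE\int_0^Te^{-\lambda t}d_j\dd t .
\]
Consequently $\sum_j\big(\sup_{t\le T}\|Y_j\|_H^2+\int_0^T\|Y_j\|_V^2\dd t\big)$ has finite expectation. By orthogonality, $Y=\sum_jY_j$ converges almost surely in $C([0,T];H)\cap L^2(0,T;V)$ for every $T$. Summing the equations and the estimates over $j$ yields \eqref{eq:lin}, \eqref{eq:sup} and, as $T\to\infty$, \eqref{eq:energy}.

If $\tilde Y$ is a solution on $\cc\gamma$, then $Z=Q_j(Y-\tilde Y)$ solves there the ordinary differential equation $\dot Z=-AZ$ in $E_j$, with $Z(0)=0$. Hence $Z=0$ for each $j$, and $\tilde Y=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:u}]
We may assume $\EE\|X_0\|_H^2<\infty$. Otherwise we pass to the equivalent probability with density proportional to $(1+\|X_0\|_H^2)^{-1}$. This density is $\F_0$-measurable, so $\cW$ remains a Wiener process and stochastic integrals are unchanged. Fix $c$ with $2\theta/(1+\theta)<c<1$.

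\emph{Step I: the truncated equation.} Let $\pi_n$ be the nearest point projection of $H$ onto its closed ball of radius $n$, which is $1$-Lipschitz. Define $C_n=(F_n,G_n)$ by replacing $F$ with $F\circ\pi_n$ and, inside $G$, $S$ with $S\circ\pi_n$. The term $\sigma_*(\nabla u,1)$ is left as it is. We refer to \eqref{eq:see} with these coefficients as the $n$-th equation. The two summands of $G_n$ act on orthogonal subspaces of $\cU$, so their squared Hilbert--Schmidt norms add. By Lemma~\ref{lem:coef}, for $X,\tilde X\in V$,
\begin{equation}\label{eq:key}
\begin{split}
|C_n(X)-C_n(\tilde X)|^2&\le K_n\|X-\tilde X\|_H^2+2\theta\|X-\tilde X\|_V^2\\
&\le c\,\big(\lambda\|X-\tilde X\|_H^2+(1+\theta)\|X-\tilde X\|_V^2\big),\qquad\lambda:=K_n/c .
\end{split}
\end{equation}
Let $\cM$ be the Hilbert space of predictable $V$-valued processes with finite norm $N_\lambda$. For $X\in\cM$ let $\Phi(X)$ be the solution of \eqref{eq:lin} with $Y_0=X_0$ and $(f,g)=C_n(X)$. By \eqref{eq:energy}, \eqref{eq:key} and the linearity of \eqref{eq:lin}, $\Phi$ maps $\cM$ into itself and
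\[
N_\lambda\big(\Phi(X)-\Phi(\tilde X)\big)^2\le c\,N_\lambda(X-\tilde X)^2 .
\]
Its fixed point $X^n$ solves the $n$-th equation on $[0,\infty)$. Moreover, for bounded stopping times $\gamma$,
\begin{equation}\label{eq:uniq}
\text{every solution $Y$ of the $n$-th equation on $\cc\gamma$ agrees there with $X^n$.}
\end{equation}
To see this we may assume, by further stopping, that $\int_0^\gamma\|Y\|_V^2\dd t$ is bounded. Then $\one_{\cc\gamma}Y$ and $\one_{\cc\gamma}X^n$ belong to $\cM$. By the uniqueness in Lemma~\ref{lem:lin}, both are fixed points of the contraction $X\mapsto\one_{\cc\gamma}\Phi(X)$. They therefore coincide, and continuity of paths gives \eqref{eq:uniq}.

\emph{Step II: existence.} Set $\tau_n=n\wedge\inf\{t:\|X^n(t)\|_H\ge n\}$. On $\cc{\tau_n}$ the process $X^n$ solves both \eqref{eq:see} and the $(n+1)$-th equation. By \eqref{eq:uniq} it agrees there with $X^{n+1}$, whence $\tau_n\le\tau_{n+1}$. By continuity, $0<\tau_n<\tau_{n+1}$ as soon as $n>\|X_0\|_H$. So $\tau=\lim_n\tau_n$ is positive and is announced by $(\tau_n)$. Putting $X=X^n$ on $\cc{\tau_n}$ defines a regular local strong solution on $\co\tau$.

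\emph{Step III: uniqueness and maximality.} Let $Y$ be a regular local strong solution on $\co\varsigma$ with $Y(0)=X_0$, and let $(\varsigma_k)$ announce $\varsigma$. Put
\[
\gamma=\varsigma_k\wedge n\wedge\inf\{t<\varsigma:\|Y(t)\|_H\ge n\}.
\]
Then $Y$ solves the $n$-th equation on $\cc\gamma$, so $Y=X^n$ there. It follows that $\gamma\le\tau_n$ and that $Y=X$ on $\cc\gamma$. The paths of $Y$ are bounded in $H$ on the compact interval $[0,\varsigma_k]$, so almost surely $\gamma=\varsigma_k$ for large $n$. Letting $k\to\infty$ completes the proof.
\end{proof}

\subsection{Explosion times}

\begin{proof}[Proof of Corollary~\ref{cor}]
As before we may assume $\EE\|X_0\|_H^2<\infty$; the moment bound is void otherwise. Fix $r>0$. Put $\gamma_r=\inf\{t<\tau:|\hat\varrho(u(t))|>r\}$, with $\inf\emptyset=\infty$, and $\gamma=\gamma_r\wedge\tau_n$. Since \eqref{eq:growth} is now uniform in $R$, the proof of Lemma~\ref{lem:coef} gives, for almost all $t<\gamma$,
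\begin{equation}\label{eq:lingrowth}
|(F(X),G(X))|^2\le K_r(1+\|X\|_H^2)+2\theta\|X\|_V^2 ,
\end{equation}
with $K_r$ independent of $n$. On $\cc\gamma$ the process $X$ solves \eqref{eq:lin} with data $\one_{\cc\gamma}(F(X),G(X))$. For $\lambda=K_r/c$, estimate \eqref{eq:energy} therefore yields
\[
N_\lambda(\one_{\cc\gamma}X)^2\le\EE\|X_0\|_H^2+c+c\,N_\lambda(\one_{\cc\gamma}X)^2 .
\]
The left side is finite because $X=X^n$ on $\cc\gamma$ and $\gamma\le n$. Absorbing the last term and then using \eqref{eq:sup} and \eqref{eq:lingrowth}, we obtain
\[
\EE\sup_{t\le T\wedge\gamma}\|X\|_H^2+\EE\int_0^{T\wedge\gamma}\|X\|_V^2\dd t\le K_{r,T}\big(1+\EE\|X_0\|_H^2\big).
\]
On $\{\tau\le T,\ \gamma_r=\infty\}$ the supremum is at least $n^2$ whenever $n>T$, so this event is null. Hence, almost surely on $\{\tau<\infty\}$, the function $\hat\varrho(u)$ is unbounded on $[0,\tau)$, and so are the boundary values of $u$. If $|\varrho|\le r$, then $\gamma_r=\infty$, so $\tau=\infty$, and the moment bound follows as $n\to\infty$.
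\end{proof}

\section{Transformation to the Original Frame}\label{sec:trafo}

\subsection{A moving test function}

\begin{lem}\label{lem:shift}
Let $\tau$ be a predictable stopping time. On $\co\tau$ let $\mathrm dw=f\dd t+g\dd W+h\dd B$ be an It\^o process in $H^{-2}(\R)$, and let $\mathrm dq=b\dd t+\nu\dd B$ be a real It\^o process. For $\phi\in C_0^\infty(\R)$ and $\phi_t=\phi(\cdot+q(t))$,
\[
\mathrm d\scal w{\phi_t}=\scal{\mathrm dw}{\phi_t}+\scal w{\phi_t'}\dd q+\big(\nu\scal h{\phi_t'}+\tfrac12\nu^2\scal w{\phi_t''}\big)\dd t .
\]
\end{lem}

\begin{proof}
The curve $q\mapsto\phi(\cdot+q)$ is smooth in $H^2(\R)$, with bounded derivatives of all orders. Hence $\Psi(w,q)=\scal w{\phi(\cdot+q)}$ is smooth on $H^{-2}(\R)\oplus\R$, with all derivatives bounded on bounded sets. As $\Psi$ is linear in $w$, the claim is It\^o's formula for $\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:v}}
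Consider any two processes related by $v(t)=u(t,\cdot-p(t))$. Translations form a strongly continuous group of isometries of $L^2(\R)$ and commute with $\nabla$ and $\Delta$. Therefore predictability, regularity of paths, the boundary conditions and the equation for $p$ hold for $(u,p)$ if and only if they hold for $(v,p)$. In view of Theorem~\ref{thm:u}, it suffices to prove that for such processes \eqref{eq:u} and \eqref{eq:weak} are equivalent.

\emph{From \eqref{eq:u} to \eqref{eq:weak}.} Let $\phi\in C_0^\infty(\R)$ and $\phi_t=\phi(\cdot+p(t))$, so that $\scal v\phi=\scal u{\phi_t}$. Apply Lemma~\ref{lem:shift} with $w=u$ and $q=p$, for which $h=\sigma_*\nabla u$ and $\nu=\sigma_*$. Collecting terms by the Leibniz rule gives
\begin{align*}
\mathrm d\scal v\phi&=\scal{\eta\Delta u+\hat\mu(u,p)}{\phi_t}\dd t+\scal{S(u,p)\dd W}{\phi_t}\\
&\qquad+\Big(\int_{\dR}\nabla(u\phi_t)\dd x\Big)\dd p+\tfrac12\sigma_*^2\Big(\int_{\dR}\Delta(u\phi_t)\dd x\Big)\dd t .
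\end{align*}
After the substitution $x\mapsto x-p$, the first line is the first line of \eqref{eq:weak}. For the second line, $\int_{\dR}\nabla\psi\dd x=\psi(0-)-\psi(0+)$ for every $\psi\in H^1(\dR)$ of bounded support. Taking $\psi=u\phi_t$ and $\psi=\phi_t\nabla u+u\phi_t'$, and recalling that $\scal{\delta_p'}\phi=-\phi'(p)$, we find
\[
\int_{\dR}\nabla(u\phi_t)\dd x=\scal{L_1(v,p)}\phi,\qquad\int_{\dR}\Delta(u\phi_t)\dd x=\scal{L_2(v,p)}\phi .
\]
This proves \eqref{eq:weak}.

\emph{From \eqref{eq:weak} to \eqref{eq:u}.} By Lemma~\ref{lem:coef}(i) and the regularity of paths, all integrals in \eqref{eq:u} exist in $L^2(\R)$, and so do those in the first line of \eqref{eq:weak}. The maps $p\mapsto\delta_p$ and $p\mapsto\delta_p'$ are continuous and bounded in $H^{-2}(\R)$. Thus $L_k(v,p)$ is predictable, with $\|L_k(v,p)\|_{H^{-2}}\le K\|u\|_{H^k(\dR)}$ for $k=1,2$. Using \eqref{eq:weak} for a countable set of test functions dense in $H^2(\R)$, we conclude that $v$ is an It\^o process in $H^{-2}(\R)$, whose $\mathrm dB$-coefficient is $h=\sigma_*L_1(v,p)$.

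Now let $\phi\in C_0^\infty(\dR)$ and apply Lemma~\ref{lem:shift} with $w=v$ and $q=-p$. The function $\phi_t=\phi(\cdot-p(t))$ vanishes near $p(t)$, so every term containing $L_1$ or $L_2$ is zero. Since $\scal v{\phi_t}=\scal u\phi$, what remains is
\[
\mathrm d\scal u\phi=\scal{\eta\Delta u+\hat\mu(u,p)}\phi\dd t+\scal{S(u,p)\dd W}\phi-\scal u{\phi'}\dd p+\tfrac12\sigma_*^2\scal u{\phi''}\dd t .
\]
Here $-\scal u{\phi'}=\scal{\nabla u}\phi$ and $\scal u{\phi''}=\scal{\Delta u}\phi$, because $\phi$ vanishes near $0$. So \eqref{eq:u} holds when tested against $\phi$. A countable set of such $\phi$ is dense in $L^2(\R)$, and \eqref{eq:u} follows. \qed

\section{A Comment on the Interface Terms}\label{sec:comment}

In \cite[Section 5]{M} the terms $L_1$ and $L_2$ are motivated by an example. The preceding proof shows that they are forced. Suppose that the second line of \eqref{eq:weak} is replaced by $\scal\ell\phi\dd t+\scal{\ell_0}\phi\dd B$, where $\ell$ and $\ell_0$ are any predictable $H^{-2}(\R)$-valued processes supported in $\{p(t)\}$, with paths in $L^1_{\rm loc}$ and $L^2_{\rm loc}$ respectively. Let $(v,p,\tau)$ be a regular solution in this modified sense. The passage from \eqref{eq:weak} to \eqref{eq:u} used only the support and the integrability of the interface terms, so $(u,p)$ solves \eqref{eq:u}. The opposite implication then gives \eqref{eq:weak} itself. Comparing the two semimartingale decompositions of $\scal v\phi$, we obtain
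\[
\ell_0=\sigma_*L_1(v,p),\qquad\ell=\hat\varrho(u)L_1(v,p)+\tfrac12\sigma_*^2L_2(v,p)
\]
for almost all $(t,\omega)\in\co\tau$.

\end{document}
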